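\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ty}{\mathbf{Ty}}
\newcommand{\Prj}{\mathrm{Pr}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\Mc}{\mathrm{M}_{\mathrm{coh}}}
\newcommand{\un}{\mathbf{1}}
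\newcommand{\Xb}{\overline{X}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Artin homotopy types and the reductive Borel--Serre compactification]
{Artin homotopy types and the reductive Borel--Serre compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a variety $X$ in characteristic zero its homotopy
normalization $\E_X$. This is a homotopy colimit of projective
$X$-schemes, characterized by a universal property. For every ring of
coefficients, its cohomological motive is the Artin motive $\EE_X$ of
Ayoub and Zucker.

We then take the Baily--Borel compactification of a locally symmetric
variety $\Gamma\backslash D$, with $\Gamma$ any arithmetic group. We prove
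that the Betti realization of its homotopy normalization is the reductive
Borel--Serre compactification, as a homotopy type over the Baily--Borel
compactification. The identification respects Hecke morphisms and extends
to the closed strata. In particular, the theorem of Ayoub and Zucker holds
with integral coefficients, and the reductive Borel--Serre
compactification is the complex realization of a canonical motivic space
over a number field.
\end{abstract}

\maketitle
\tableofcontents

\subsection*{Introduction}

Let $X=\Gamma\backslash D$ be a locally symmetric variety. Its
Baily--Borel compactification $\Xb$ is a projective variety. Its reductive
Borel--Serre compactification $X^{rbs}$ has a projection
$p:X^{rbs}\to\Xb(\C)$, but in general has no complex structure. Ayoub and
Zucker \cite{AZ} found that the rational cohomology of $X^{rbs}$ can
nevertheless be read off from $\Xb$. Let $j$ be the inclusion of a smooth
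dense open subset of $\Xb$, and let $\EE_{\Xb}=\omega^0j_*\un$ be the
universal Artin motive mapping to $j_*\un$. Their main theorem identifies
the Betti realization of $\EE_{\Xb}$ with $\mathrm{R}p_*\Q$, as an algebra
and compatibly with Hecke morphisms.

Their proof needs rational coefficients, for instance to take invariants
under finite groups. Later work in this direction also takes coefficients
in a field of characteristic zero. Nair and Vaish \cite{NV} obtained a
counterpart of $\EE_{\Xb}$ in mixed sheaves from S.~Morel's weight
truncations, and Vaish \cite{Va} compared it with the motive. Wildeshaus
\cite{Wi} constructed a motivic intersection complex on $\Xb$, and Ni
\cite{Ni} identified the intersection cohomology of $\Xb$ with the top
weight quotient of the cohomology of $X^{rbs}$. For \'etale motives with
integral coefficients, Ruimy \cite{Ru} showed that $\omega^0$ does not
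preserve constructibility. On the topological side, maps up to homotopy
from toroidal compactifications to $X^{rbs}$ are constructed in
\cite{GT,KNU}. The toroidal and Borel--Serre compactifications are related
in \cite{FKKN} through a non-algebraic space that has an \'etale
cohomology theory. The stratified homotopy type of $X^{rbs}$ is described
in terms of parabolic subgroups in \cite{OJ,COJ}.

We show here that the homotopy type of $X^{rbs}$ is itself an
algebro-geometric invariant of $\Xb$, before any stabilization,
localization or completion. The construction is modelled on normalization.
A projective scheme over a variety $X$ is finite exactly when all its
field-valued points are algebraic over the residue fields of $X$. Among
finite $X$-schemes, the normalization corepresents the functor of points
with values in $k(X)$. In Section \ref{s:types} we enlarge the category of
projective $X$-schemes by homotopy colimits. In Section \ref{s:artin} we
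call an object of the enlarged category \emph{Artin} if its field-valued
points are algebraic, and we show that the functor of $k(X)$-points is
again corepresented, by an Artin object $\E_X$. Its cohomological motive
is $\omega^0j_*\un$ for every ring of coefficients.

Section \ref{s:comp} concerns the compactifications. Our main result,
Theorem \ref{thm:main}, is in Section \ref{s:main}. It states that
\[
\E_{\Xb}^{an}\simeq X^{rbs}\quad\text{as homotopy types over }\Xb(\C),
\]
for every arithmetic group $\Gamma$ and compatibly with Hecke morphisms.
For a $\Q$-simple group, it also recovers the closed strata of $X^{rbs}$
by normalizing $\E_{\Xb}$ repeatedly along strata of $\Xb$. It follows
that $\omega^0j_*\un$ realizes to $\mathrm{R}p_*\Lambda$ for every
commutative ring $\Lambda$, and that $X^{rbs}$ is the realization of a
motivic space over any field of definition of $\Xb$ (Corollary
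\ref{cor:main}).

The proof does not use the theorem of \cite{AZ}. We describe $\E_{\Xb}$ as
a moduli object, which classifies ramified $\Gamma$-covers subject to a
unipotence condition. This description comes down to the convexity of the
set of fixed vectors in a cone. It shows that the fibre of $\E_{\Xb}$ at a
point is the nerve of the orbit category of virtually unipotent subgroups
of the stabilizer of that point. The Borel--Tits theorem gives the same
description of the fibres of $p$.

Several ideas come from earlier work. The inductions on blow-ups are of
the kind used by Guill\'en and Navarro Aznar \cite{GN}, and our treatment
of quotient singularities is a form of the McKay principle of Kerz and
Saito \cite{KS}. Small categories model the homotopy types of
compactifications in \cite{CL,OJ}, and a relation with orbit categories of
finite groups is noted in \cite{OJ}. We also use Fox's completion of
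covering spaces \cite{Fox} and Bouc's reduction to radical subgroups
\cite{Bouc}.

\subsubsection*{Notation and conventions}
The field $k$ has characteristic zero. A scheme is a quasi-projective
$k$-scheme, and smooth means smooth over $k$. We use $\infty$-categories
as in \cite{HTT}, so all limits and colimits are homotopical. We write
$\mathcal S$ for the $\infty$-category of spaces and $|\mathcal C|$ for
the classifying space of a category. Equivalence and contractibility of
topological spaces are meant in the weak sense. Sheaves take values in
$\mathcal S$. They will live on locally compact metrizable spaces of
finite dimension, where equivalences are detected on stalks and proper
base change holds \cite[\S\S7.2.1, 7.2.3, 7.3.1]{HTT}. The stabilizer of
$t$ in $\Gamma$ is $\Gamma_t$. The cones of a fan are relatively open.

\section{Homotopy types over a scheme}\label{s:types}

\subsection{Their construction}
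Let $X$ be a scheme and $\Prj/X$ the category of projective $X$-schemes. A
\emph{blow-up square} is a cartesian square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
E&\longrightarrow&Y'\\
\downarrow&&\downarrow\\
Z&\longrightarrow&Y
\end{array}
\end{equation}
in $\Prj/X$, where $Z\to Y$ is a closed immersion and $Y'\to Y$ is an
isomorphism over $Y-Z$.

\begin{definition}
A \emph{type} over $X$ is a functor $A:(\Prj/X)^{\rm op}\to\mathcal S$ that
takes $\emptyset$ to a point and blow-up squares to cartesian squares.
Types form an $\infty$-category $\Ty(X)$.
\end{definition}

Thus $\Ty(X)$ is an accessible localization of the $\infty$-category of
presheaves. We write $Y$ for the type associated with $Y\in\Prj/X$, so that
$\Map(Y,A)=A(Y)$. We have $Y_{red}\simeq Y$, and disjoint unions are
coproducts. A type is \emph{finite} if it is obtained from projective
$X$-schemes by finite colimits and retracts.

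A functor from $\Prj/X$ to a cocomplete $\infty$-category that takes
$\emptyset$ to the initial object and blow-up squares to pushouts extends
uniquely to a colimit-preserving functor on $\Ty(X)$. We define in this
way the inverse image $f^*$ along a morphism $f$, and the extension
$A\mapsto A_{k'}$ of the ground field. If $f$ is projective, $f^*$ has a
left adjoint $f_\sharp$, with $f_\sharp Y=Y$.

\subsection{Points with values in a field}
Let $K$ be a field with a morphism $\Spec K\to X$. The functor
$Y\mapsto Y(K)=\hom_X(\Spec K,Y)$ takes \eqref{eq:square} to a pushout of
sets along an injection. It therefore extends to a colimit-preserving
functor
\[
\Ty(X)\to\mathcal S,\qquad A\mapsto A[K].
\]
The space $A[K]$ is covariant in $K$ and commutes with filtered unions of
fields. It is unchanged by inverse image and by extension of $k$.

We call $K$ an \emph{$X$-field} if it is finitely generated over $k$. A
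\emph{model} of $K$ is then an integral $Y\in\Prj/X$ with function field
$K$. The models form a cofiltered system. If $A$ is the type associated
with a presheaf $P$, then
\begin{equation}\label{eq:models}
A[K]\simeq\colim_{Y\text{ a model of }K}P(Y).
\end{equation}
Indeed, both sides preserve colimits in $P$. They agree for representable
$P$, because a rational map is a morphism on the closure of its graph.

\begin{lemma}\label{lem:blowups}
Let a finite group $\Phi$ act on a smooth $V\in\Prj/X$, with $V/\Phi$
connected. Let $\mathcal B$ be the cofiltered category of equivariant
projective birational morphisms $V'\to V$ with $V'$ smooth.
\begin{enumerate}
\item[(a)] The $V'/\Phi$ are cofinal among the models of $k(V/\Phi)$.
\item[(b)] A functor on $\mathcal B^{\rm op}$ that inverts the blow-ups
with smooth, $\Phi$-stable, nowhere dense centre inverts every arrow.
\end{enumerate}
\end{lemma}

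\begin{proof}
A projective birational morphism to a scheme is the blow-up of an ideal. A
$\Phi$-stable ideal on a smooth scheme, nonzero on each component, becomes
invertible after a sequence of blow-ups as in (b) \cite[Ch.~3]{Ko}.
Applying this to the pullback of an ideal of $V/\Phi$ gives (a). Applying
it to the product of the translates of an ideal, we find for each arrow
$f$ of $\mathcal B$ an arrow $g$ such that $fg$ is a sequence of such
blow-ups. Likewise $gh$ is one for some $h$. A functor that inverts $fg$
and $gh$ inverts $g$ and $f$.
\end{proof}

\begin{proposition}\label{prop:conservative}
A morphism of types $A\to B$ is an equivalence if $A[K]\to B[K]$ is one
for every $X$-field $K$.
\end{proposition}

\begin{proof}
We prove that $A(Y)\simeq B(Y)$ by induction on $\dim Y$. By resolution of
singularities, we may take $Y$ smooth and connected. Fix $b\in B(Y)$. For
$Y'$ over $Y$, let $\Psi(Y')$ be the fibre of $A(Y')\to B(Y')$ over the
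image of $b$. Then $\Psi$ takes blow-up squares to cartesian squares, and
it is contractible in dimension less than $\dim Y$. By Lemma
\ref{lem:blowups} with $\Phi=1$, it is constant on the smooth models over
$Y$. By \eqref{eq:models}, $\Psi(Y)$ is a fibre of $A[k(Y)]\to B[k(Y)]$,
so it is contractible.
\end{proof}

\subsection{The Betti realization and the motive of a type}
\label{ss:real}
Let $k=\C$. A \emph{homotopy type over $X(\C)$} is a functor from the
ordered set of open subsets of $X(\C)$ to $\mathcal S$. A continuous map
$f:T\to X(\C)$ defines one, $O\mapsto f^{-1}(O)$, which we also denote by
$T$. For a blow-up square, $Y(\C)$ is the topological pushout, and
$E(\C)\to Y'(\C)$ is a cofibration over each $O$, being a closed inclusion
of ANRs. So $Y\mapsto Y(\C)$ extends to a colimit-preserving functor
$A\mapsto A^{an}$. For $k\subset\C$, we put $A^{an}=(A_\C)^{an}$.

For $\Theta\in\mathcal S$ and a homotopy type $h$ over $X(\C)$, let
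$\Theta^h$ be the presheaf $O\mapsto\Map(h(O),\Theta)$. By Yoneda's lemma,
the functor $\Theta\mapsto\Theta^h$ determines $h$. The presheaf
$\Theta^T$ is a sheaf \cite[\S A.3]{HA}, and hence so is
$\Theta^{A^{an}}$. If $T$ has a basis of contractible open sets, then
$\Theta^T$ is the direct image $f_*\Theta$ of the constant sheaf.

\begin{lemma}\label{lem:stalk}
For a finite type $A$ and $x\in X(\C)$, the morphism $x_\sharp x^*A\to A$
induces an equivalence
$(\Theta^{A^{an}})_x\simeq\Map((x^*A)^{an},\Theta)$.
\end{lemma}

\begin{proof}
For a scheme, this is proper base change. Both sides take finite colimits
to limits, and the statement passes to retracts.
\end{proof}

For a commutative ring $\Lambda$, let $\DM(X,\Lambda)$ be the
$\infty$-category of modules in $\SH(X)$ over the motivic
Eilenberg--MacLane spectrum of $\Lambda$. These categories have the six
operations \cite{Ay07,CD}. By localization and proper base change, the
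functor $(f:Y\to X)\mapsto\Mc(Y)=f_*\un$ takes blow-up squares to
cartesian squares. It therefore extends to a functor $\Mc$ from types to
$E_\infty$-algebras in $\DM(X,\Lambda)$, taking colimits to limits. For
$k\subset\C$, the Betti realization $\An^*$ is symmetric monoidal and
commutes with projective direct images \cite{Ay10}. Hence, for finite $A$,
\begin{equation}\label{eq:betti}
\An^*\Mc(A)\simeq\bigl(O\mapsto C^*(A^{an}(O),\Lambda)\bigr).
\end{equation}
The same holds in $\SH(X)$, with the sphere spectrum in place of
$\Lambda$.

\section{Artin homotopy types and the homotopy normalization}
\label{s:artin}

\subsection{Artin types}
If $K$ is a field over the point $x\in X$, we write $K^a$ for the
algebraic closure of $\kappa(x)$ in $K$.

\begin{definition}
A type $A$ is \emph{Artin} if $A[K^a]\to A[K]$ is an equivalence for every
$X$-field $K$. Artin types form a full subcategory $\Ty_0(X)$ of $\Ty(X)$.
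\end{definition}

Finite $X$-schemes are Artin, and Artin types are stable under colimits.
The condition extends to all fields over $X$ by filtered colimits. It
follows that Artin types are stable under inverse image and extension of
$k$.

Call a morphism $Y'\to Y$ in $\Prj/X$ \emph{elementary} if it is dominant,
$Y$ and $Y'$ are smooth and connected, and $k(Y)^a=k(Y')^a$. A
\emph{quotient model} of $K$ is a model of the form $V/\Phi$, as in Lemma
\ref{lem:blowups}.

\begin{proposition}\label{prop:purity}
A type $A$ is Artin if and only if it inverts the elementary morphisms. In
that case $A(Y)\to A[K]$ is an equivalence for every quotient model $Y$ of
an $X$-field $K$.
\end{proposition}

\begin{proof}
Let $A$ be Artin. We prove the last assertion by induction on the
dimension of $Y=V/\Phi$. Let $V'\to V$ be the blow-up of a smooth,
$\Phi$-stable, nowhere dense $Z$, with exceptional divisor $E$. The four
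quotients by $\Phi$ form a blow-up square, up to nilpotents. As $E\to Z$
is a projective bundle, $E/\Phi\to Z/\Phi$ is bijective on connected
components, and on each component the function field of the target is
algebraically closed in that of the source. The induction hypothesis and
the Artin condition give $A(Z/\Phi)\simeq A(E/\Phi)$. Therefore
$A(V/\Phi)\simeq A(V'/\Phi)$. This applies to every object of $\mathcal B$
in place of $V$, and we conclude by Lemma \ref{lem:blowups} and
\eqref{eq:models}.

It follows that $A$ inverts the elementary morphisms. Conversely, if $A$
inverts them, \eqref{eq:models} gives $A(Y)\simeq A[K]$ for smooth models
$Y$. Some smooth model of $K$ has an elementary morphism to a smooth model
of $K^a$, so $A$ is Artin.
\end{proof}

\subsection{The Artin type associated with a type}
The following functor plays the part of the Stein factorization.

\begin{theorem}\label{thm:Pi}
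The inclusion of $\Ty_0(X)$ in $\Ty(X)$ has a left adjoint $\Pi$. As an
endofunctor of $\Ty(X)$, it preserves colimits. Moreover:
\begin{enumerate}
\item[(a)] The functor $A\mapsto A[K]$ on $\Ty_0(X)$ is corepresented by a
type $\E(K)$. We have $\E(K)\simeq\E(K^a)$, and $\E(K)\simeq\Pi Y$ for
every quotient model $Y$ of $K$.
\item[(b)] If $Z\subset Y$ is closed and $Y-Z$ is quasi-finite over $X$,
then
\[
(\Pi Y)[K]\simeq(Y-Z)(K)\sqcup(\Pi Z)[K].
\]
The last term is empty unless $K$ lies over the image of $Z$ in $X$.
\item[(c)] $\Pi$ preserves finite types.
\item[(d)] $\Pi$ commutes with extension of $k$, with restriction to open
subschemes, and with $i_\sharp$ for closed immersions $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:purity}, $\Ty_0(X)$ is the localization of
$\Ty(X)$ at the elementary morphisms. So $\Pi$ exists, and a
colimit-preserving functor that inverts the elementary morphisms inverts
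every $A\to\Pi A$ \cite[\S5.5.4]{HTT}. Since Artin types are stable under
colimits, $\Pi$ preserves colimits. Part (a) restates Proposition
\ref{prop:purity}.

(b) The pushout $Y\sqcup_Z\Pi Z$ has the stated $K$-points. So it is
Artin, and is therefore $\Pi Y$. The image of $Z$ in $X$ is an Artin type
and receives a morphism from $\Pi Z$, which gives the last assertion.

(c) We show that $\Pi Y$ is finite by induction on $\dim Y$. Resolution of
singularities reduces us to smooth connected $Y$, and (a) reduces us
further to $k(Y)=k(Y)^a$. Then $\Pi Y=Y\sqcup_Z\Pi Z$ with $Z$ nowhere
dense.

(d) These functors preserve colimits and Artin types. Each takes an
elementary morphism to a finite, possibly empty, sum of elementary
morphisms. For extension of $k$, this holds because $k(Y)/k(Y)^a$ is a
regular extension.
\end{proof}

\subsection{The type $\E_X$ and its basic properties}

\begin{definition}
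Let $X$ be reduced. Its \emph{homotopy normalization} $\E_X$ is the sum of
the $\E(\kappa(\eta))$ over the generic points $\eta$ of $X$.
\end{definition}

Thus $\E_X=\Pi\widetilde X$ for any resolution $\widetilde X\to X$. By
Theorem \ref{thm:Pi}, it is finite, it commutes with extension of $k$, and
$\E_X[K]$ is contractible when $K$ lies over the smooth locus. If
$f:X'\to X$ is projective and $X'$ is integral, then
\begin{equation}\label{eq:funct}
\Map(f_\sharp\E_{X'},\E_X)\simeq\E_X[k(X')].
\end{equation}
So $f$ lifts uniquely to the homotopy normalizations as soon as its image
meets the smooth locus of $X$.

One can also normalize along a locally closed subscheme
$z:Z\hookrightarrow X$. On Artin types the functors $A\mapsto A[K]$
preserve limits and colimits, and they are jointly conservative. Hence
$z^*:\Ty_0(X)\to\Ty_0(Z)$ preserves limits and colimits, and has a left
adjoint $z_!$. Put $N_Z=z_!z^*$; it comes with a counit $N_Z\to{\rm id}$.
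Say that an Artin type is \emph{generated over $Z$} if it is obtained by
colimits from the $\E(K)$ with $K$ over $Z$.

\begin{lemma}\label{lem:NZ}
Let $B\to A$ be a morphism of Artin types. Assume that $B$ is generated
over $Z$ and that $B[K]\simeq A[K]$ for all $K$ over $Z$. Then the
morphisms $B\leftarrow N_ZB\to N_ZA$ are equivalences. Moreover, $N_Z$
preserves finite types and commutes with extension of $k$.
\end{lemma}

\begin{proof}
For $K$ over $Z$, write $\E(K/Z)$ for the type $\E(K)$ formed over $Z$. By
adjunction, $z_!\E(K/Z)=\E(K)$. A smooth model of $K$ over $X$ maps to the
closure of $Z$, so Theorem \ref{thm:Pi}(d) gives $z^*\E(K)=\E(K/Z)$. Hence
$N_ZB\simeq B$. The other equivalence follows from Proposition
\ref{prop:conservative}.

Every Artin type over $Z$ is obtained from the $\E(K/Z)$ by colimits, and
a finite one by finite colimits and retracts. So $N_ZA$ is always
generated over $Z$, and is finite if $A$ is. For the last assertion, apply
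the first one to $(N_ZA)_{k'}\to A_{k'}$.
\end{proof}

\subsection{The motive of $\E_X$}
As in \cite{AZ}, the \emph{Artin motives} form the localizing subcategory
of $\DM(X,\Lambda)$ generated by the $\Mc(Y)$ with $Y$ finite over $X$. Its
inclusion is monoidal, so it has a lax monoidal right adjoint $\omega^0$.
For $X$ reduced and $j:U\hookrightarrow X$ a smooth dense open subscheme,
put $\EE_{X,\Lambda}=\omega^0j_*\un$.

\begin{proposition}\label{prop:motive}
For a finite type $A$ we have $\Mc(\Pi A)\simeq\omega^0\Mc(A)$. Moreover,
$\Mc(\E_X)\simeq\EE_{X,\Lambda}$ as $E_\infty$-algebras. In particular,
$\EE_{X,\Lambda}$ is compact.
\end{proposition}

\begin{proof}
We first recall two remarks from \cite[\S2.1]{AZ}. By Zariski's main
theorem, $q_!\un$ is Artin if $q$ is quasi-finite. A reduced finite
$X$-scheme has a finite partition into subschemes that are closed in
\'etale $X$-schemes. So, by localization, the Artin motives are generated
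by the $e_!\un$ with $e:V\to X$ \'etale.

In the situation of Theorem \ref{thm:Pi}(b), the fibre of
$\Mc(\Pi Y)\to\Mc(\Pi Z)$ is $(Y-Z\to X)_!\un$. The induction that proves
Theorem \ref{thm:Pi}(c) therefore shows that $\Mc(\Pi A)$ is Artin.

Let $f:Y\to X$ be any morphism with $Y$ smooth and connected. Then
$\hom(e_!\un,f_*\un[n])$ is the motivic cohomology group
$H^{n,0}(Y\times_XV,\Lambda)$. It vanishes for $n\neq0$, and for $n=0$ it
is the module of $\Lambda$-valued functions on
\[
\pi_0(Y\times_XV)=\pi_0(\Spec k(Y)^a\times_XV).
\]
So $\omega^0f_*\un$ depends only on $k(Y)^a$. The functor $\omega^0\Mc$
thus inverts the elementary morphisms. As it takes colimits to limits, it
inverts $A\to\Pi A$, which proves the first assertion. If $\widetilde X$
is a resolution containing $U$, the same computation shows that
$\omega^0\Mc(\widetilde X)\to\omega^0j_*\un$ is invertible. This proves
the second.
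\end{proof}

The proof applies unchanged to the category $\mathbf{DA}(X)$ of rational
\'etale motives used in \cite{AZ}.

\section{Compactifications of locally symmetric varieties}\label{s:comp}

We recall the three compactifications, and prove two facts about fixed
points, Lemma \ref{lem:cone} and Proposition \ref{prop:rbsfibre}. From now
on $k=\C$ unless another field is named.

\subsection{Generalities involving ramified covers}
Let $\Gamma$ be a discrete group. A \emph{slice} at a point $t$ of a
$\Gamma$-space is a $\Gamma_t$-stable open neighbourhood $W$ with
$\gamma W\cap W=\emptyset$ for $\gamma\notin\Gamma_t$.

\begin{definition}
A \emph{$\Gamma$-cover} of a topological space $Y$ is a $\Gamma$-space
$T$, with a homeomorphism $\Gamma\backslash T\simeq Y$, in which every
point has arbitrarily small slices. It is \emph{unramified} if $T\to Y$ is
a covering map. It is \emph{tame} if every $t$ has arbitrarily small
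slices that contract $\Gamma_t$-equivariantly onto $t$.
\end{definition}

The fibres $T_y$ of a $\Gamma$-cover are discrete orbits, and
$\Gamma$-covers can be pulled back. A morphism of covers is a continuous
equivariant map.

\begin{lemma}\label{lem:extend}
Let $T$ and $T'$ be $\Gamma$-covers of $Y$ and $Y'$, and let $f:Y\to Y'$
be continuous. Let $T^\circ\subset T$ be $\Gamma$-stable. Assume that
every point of $T$ has arbitrarily small open neighbourhoods whose
intersection with $T^\circ$ is nonempty and connected. Then every
continuous equivariant $u:T^\circ\to T'$ over $f$ extends uniquely to a
morphism $T\to T'$ over $f$.
\end{lemma}

\begin{proof}
Let $t\in T$ lie over $y$. Over a neighbourhood of $f(y)$, the space $T'$
is the disjoint union of the translates of a slice, each containing one
point of $T'_{f(y)}$. If $W$ is a small neighbourhood of $t$ as in the
statement, $u(W\cap T^\circ)$ lies in a single translate. We define $u(t)$
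to be the corresponding point of $T'_{f(y)}$. It is the unique limit of
$u$ at $t$ in that fibre. The translates are open and closed in their
union, so $u(W)$ lies in the same translate. This proves continuity.
\end{proof}

Let $Y^\circ$ be the complement of a simple normal crossing divisor in a
smooth variety $Y$, and let $T^\circ$ be an unramified $\Gamma$-cover of
$Y^\circ(\C)$. Its \emph{Fox completion} \cite{Fox} is a $\Gamma$-cover $T$
of $Y(\C)$. The fibre $T_y$ is the set of connected components of
$T^\circ$ over a small polydisc $O$ centred at $y$. Such a component,
together with the points over $O$ that it determines, is a slice. The cover
$T$ is unramified over each stratum of the divisor. Lemma \ref{lem:extend}
applies to the part of $T$ over any dense Zariski open subset of
$Y^\circ$.

Let $\Orb$ be the category of transitive $\Gamma$-sets, and $T$ a
$\Gamma$-cover of $Y$. To $S\in\Orb$ we attach the sheaf on $Y$ of
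continuous equivariant maps $T|_O\to S$. Extending by colimits, we attach
a sheaf $\K_T$ to every presheaf of spaces $\K$ on $\Orb$. By the
existence of slices, its stalk at $y$ is $\K(T_y)$. So it commutes with
restriction to subspaces. It is a constant sheaf if $\K$ is constant. A
morphism $T'\to T$ over $f$ induces, functorially, a morphism
$\K_T\to f_*\K_{T'}$. Let $\Fix(T)$ be the presheaf $\Gamma/H\mapsto T^H$
on $\Orb$.

\begin{lemma}\label{lem:bredon}
If $T$ is tame, there is a natural equivalence
$\K_T(Y)\simeq\Map(\Fix(T),\K)$.
\end{lemma}

\begin{proof}
The presheaf $\K^T:O\mapsto\Map(\Fix(T|_O),\K)$ is a sheaf, by
\cite[\S A.3]{HA} applied to the spaces $T^H$. If $O$ is the image of an
equivariantly contractible slice at a point over $y$, then
$\Fix(T|_O)\simeq\Fix(T_y)$. So the stalk of $\K^T$ at $y$ is $\K(T_y)$.
The evident morphism $\K_T\to\K^T$ for representable $\K$ extends by
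colimits to all $\K$, and is an equivalence on stalks.
\end{proof}

Now let $\Gamma$ be an arithmetic group. Let $\Orb^u\subset\Orb$ be the
full subcategory of orbits with virtually unipotent stabilizers. For
$\Theta\in\mathcal S$, let $\K^\Theta$ be the right Kan extension to
$\Orb$ of the constant presheaf $\Theta$ on $\Orb^u$:
\[
\K^\Theta(S)=\Map(|\Orb^u/S|,\Theta).
\]
If the stabilizers of $T'$ are virtually unipotent, then $\K^\Theta_{T'}$
is the constant sheaf $\Theta$. A morphism $T'\to T$ over $f:Y'\to Y$ then
gives a morphism
\begin{equation}\label{eq:c}
c:\K^\Theta_T\longrightarrow f_*\Theta,
\end{equation}
natural in $\Theta$ and in $T'\to T$.

\begin{lemma}\label{lem:c}
Assume moreover that $Y'$ and $Y$ are compact. Assume that, for every
$t\in T$, the fibre $T'_t$ of $T'\to T$ is a tame $\Gamma_t$-space, and
that $(T'_t)^H$ is contractible for every virtually unipotent
$H\subset\Gamma_t$. Then $c$ is an equivalence.
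\end{lemma}

\begin{proof}
By proper base change and Lemma \ref{lem:bredon}, the stalk of $c$ at $y$
is obtained by applying $\Map(-,\K^\Theta)$ to
$\Fix(T'|_{f^{-1}(y)})\to\Fix(T_y)$. By hypothesis this morphism is an
equivalence on $\Orb^u$, and $\K^\Theta$ is a right Kan extension from
$\Orb^u$.
\end{proof}

\subsection{The Baily--Borel compactification}\label{ss:bb}
\emph{For the facts recalled here, see \cite{BB} and \cite[Ch.~II,
III]{AMRT}.}

Let $\mathbf G$ be a connected semisimple $\Q$-group whose symmetric space
$D$ is hermitian. Let $\Gamma\subset\mathbf G(\Q)$ be an arithmetic
subgroup acting holomorphically, and $X=\Gamma\backslash D$. By a
\emph{boundary component} we mean a rational one, and we count $D$ among
them. Their union $D^{bb}$, with the Satake topology, is a $\Gamma$-cover
of $\Xb(\C)$. The closure $\overline F$ of a boundary component $F$ is the
union of the boundary components $F'$ of $F$; for these we write
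$F'\le F$. The image of $F$ in $\Xb$ is a locally closed subvariety $X_F$
of the same dimension.

Let $\mathbf Q_F$ be the parabolic subgroup attached to $F$, and
$\Gamma_F=\Gamma\cap\mathbf Q_F$ the stabilizer of $F$. If
$\Delta\subset\Gamma_F$ acts on $F$ through an arithmetic group, then
$\Delta\backslash\overline F$ is the Baily--Borel compactification of
$\Delta\backslash F$, and it is finite over $\Xb$.

For $F'\le F$, let $U_{F,F'}$ be the centre of the unipotent radical of
the normalizer of $F'$ in $\Aut(F)$. This real vector space has a lattice
stable under $\Gamma_F\cap\Gamma_{F'}$, and contains an open self-dual
cone $C_{F,F'}$. The convex hull of the rational points of the closure of
this cone is
\[
C^+_{F,F'}=\bigsqcup_{F'\le F''\le F}C_{F,F''},
\qquad\text{where } C_{F,F}=\{0\}.
\]
Put $U_F=U_{D,F}$, and let $\Gamma^1_F$ be the kernel of the action of
$\Gamma_F$ on $U_F$. It acts on $F$ through an arithmetic group. It fixes
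the cone $C_{D,F''}$ for each $F''\ge F$, and so it stabilizes $F''$.

\begin{definition}
A subgroup of $\Gamma_F$ is \emph{$F$-admissible} if the eigenvalues of
its elements on $U_F$ have absolute value one. It is \emph{$F$-full} if,
in addition, it acts on $F$ through an arithmetic group.
\end{definition}

If $H$ is $F$-admissible, then $H\Gamma^1_F$ is $F$-full. Recall that a
subgroup of $\mathrm{GL}_n(\Z)$ whose elements have all their eigenvalues
of absolute value one is virtually unipotent. Indeed, these eigenvalues
are roots of unity by Kronecker's theorem, and one can pass to a neat
subgroup.

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[(a)] For $x\in F$, a subgroup of $\Gamma_x$ is $F$-admissible if and
only if it is virtually unipotent.
\item[(b)] For $F'\le F$, a subgroup of $\Gamma_F\cap\Gamma_{F'}$ is
$F'$-admissible if and only if it is $F$-admissible and its eigenvalues on
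$U_{F,F'}$ have absolute value one.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be the hyperbolic part, in the real Jordan decomposition, of an
element $\delta\in\Gamma_F\cap\Gamma_{F'}$. In any algebraic
representation of $\mathbf Q_F\cap\mathbf Q_{F'}$, the eigenvalues of $a$
are the absolute values of those of $\delta$. Choose a maximal $\R$-split
torus of this group containing $a$. By \cite[III, \S\S2--4]{AMRT}, there
are strongly orthogonal roots $\gamma_i$, forming a basis of its
characters over $\Q$, and sets of indices $J\subset J'$, with the
following property. The weights on $U_F$, $U_{F'}$ and $U_{F,F'}$ have the
form $\frac12(\gamma_i+\gamma_j)$, with $i$ and $j$ in $J$, $J'$ and
$J'-J$ respectively, and all those with $i=j$ occur. So $a$ is trivial on
one of these spaces if and only if $\gamma_i(a)=1$ for all $i$ in the
corresponding set. This proves (b).

The $\gamma_i$ with $i\notin J$ are roots of $\Aut(F)$. If $\delta$ fixes
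a point of $F$, its image in $\Aut(F)$ lies in a compact subgroup, so
$\gamma_i(a)=1$ for $i\notin J$. In that case $a$ is trivial on $U_F$ if
and only if $a=1$. This proves (a).
\end{proof}

\subsection{The toroidal compactifications}\label{ss:tor}
\emph{For the facts recalled here, see \cite[Ch.~III, IV]{AMRT} and
\cite[Ch.~6, 7, 9]{Pink}.}

Let $\Delta$ be $F$-full. Let $\Delta^0\subset\Delta$ be the inverse image
of a neat normal subgroup of finite index of the arithmetic group through
which $\Delta$ acts on $F$. Choose an admissible fan $\Sigma$ for the
action of $\Delta$ on $F$ that is smooth and projective with respect to
$\Delta^0$. After a barycentric subdivision, distinct rays of a cone lie
in distinct $\Delta$-orbits. Then a cone has at most one face in each
orbit, and is fixed pointwise by its stabilizer. Each $\sigma\in\Sigma$
lies in $C_{F,F(\sigma)}$ for a unique $F(\sigma)\le F$. A rational
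polyhedral cone contained in $C^+_{F,F'}$ is covered by finitely many
cones of $\Sigma$; see also \cite{Lo}.

Let $V$ be the toroidal compactification of $\Delta^0\backslash F$. It is
smooth and projective, with simple normal crossing boundary. The quotient
$Y_\Delta=V/(\Delta/\Delta^0)$ is a projective $\Xb$-scheme and a quotient
model of
\[
K_\Delta=\C(\Delta\backslash F).
\]
Let $F_\Sigma$ be the Fox completion of $F$ over $V$. It is a
$\Delta$-cover of $Y_\Delta(\C)$. In the standard charts it is a product
of a polydisc and of copies of $\{{\rm Im}\,z>0\}\cup\{i\infty\}$, and the
local monodromies at a point generate a cone of $\Sigma$. Let $F_\sigma$
be the set of points with cone $\sigma$; explicitly,
$F_\sigma=\exp(\C\sigma)\backslash U_{F,F(\sigma)}(\C)F$. The construction
of $V$ gives the following.
\begin{enumerate}
\item[\textbf{T1)}] The sets $F_\sigma$ are connected, and $F_0=F$. A
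small neighbourhood of a point of $F_\tau$ meets $F_\sigma$ exactly when
$\sigma$ is a face of $\tau$. The continuous extension
$F_\Sigma\to\overline F$ of the identity maps $F_\sigma$ onto $F(\sigma)$.
\item[\textbf{T2)}] The group $\Delta_\sigma$ acts on $U_{F,F(\sigma)}$
through a finite group, and on $F(\sigma)$ through an arithmetic group. By
Lemma \ref{lem:adm}(b), it is therefore $F(\sigma)$-full.
\item[\textbf{T3)}] The strata of $Y_\Delta$ are the
$\Delta_\sigma\backslash F_\sigma$. The morphism
$\Delta_\sigma\backslash F_\sigma\to\Delta_\sigma\backslash F(\sigma)$ is
surjective with irreducible fibres. The closure $Y_\sigma$ of a stratum is
the quotient of a smooth closed subscheme of $V$ by $\Delta/\Delta^0$.
\end{enumerate}

\begin{lemma}\label{lem:cone}
Let $F'<F$, and let $H\subset\Delta$ be $F'$-admissible. Then the ordered
set of nonzero $H$-stable cones of $\Sigma$ contained in $C^+_{F,F'}$ is
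contractible.
\end{lemma}

\begin{proof}
These cones are the cones over the simplices of a simplicial complex $L$.
Their union is the convex set $\Omega$ of nonzero $H$-fixed vectors of
$C^+_{F,F'}$. If $L_0\subset L$ is a finite subcomplex, the convex hull of
its cones is covered by the cones of a finite subcomplex $L_1$, and so
$L_0\to L_1$ is null-homotopic. It remains to show that
$\Omega\neq\emptyset$.

By Lemma \ref{lem:adm}(b), the image of $H$ in $\mathrm{GL}(U_{F,F'})$ has
a normal unipotent subgroup $H_m$ of finite index. Choose a series
$1=H_0\lhd\dots\lhd H_m$ with cyclic quotients. Suppose that $H_i$ fixes a
nonzero rational $v\in C^+_{F,F'}$, as is the case for $i=0$. Let $h$
generate $H_{i+1}$ modulo $H_i$. Then $n\mapsto h^nv$ is a polynomial, and
its leading coefficient is a nonzero rational vector of the closed cone
fixed by $H_{i+1}$. So $H_m$ fixes a nonzero vector of $C^+_{F,F'}$. The
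sum of its finitely many $H$-translates lies in $\Omega$.
\end{proof}

\subsection{The reductive Borel--Serre compactification}\label{ss:rbs}
\emph{For the facts recalled here, see \cite{BS,Zu} and
\cite[Part~III]{BJ}.}

A parabolic $\Q$-subgroup $\mathbf P\subseteq\mathbf G$ has a symmetric
space $\widehat e(\mathbf P)$, attached to its Levi quotient modulo the
split centre. Let $N_P$ be the group of real points of its unipotent
radical, and $n$ its parabolic rank. Its Borel--Serre corner is
$N_P\times[0,\infty)^n\times\widehat e(\mathbf P)$, and
$\Gamma\cap\mathbf P$ acts on the first and third factors only. The faces
of the corner are indexed by the $\mathbf P'\supseteq\mathbf P$. Dividing
each face by $N_{P'}$, we obtain
\[
\St(\mathbf P)=\bigsqcup_{\mathbf P'\supseteq\mathbf P}\widehat e(\mathbf P')
\ \subset\ D^{rbs}=\bigsqcup_{\mathbf P'}\widehat e(\mathbf P').
\]
We give $D^{rbs}$ the Satake topology. The basic neighbourhoods of
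$z\in\widehat e(\mathbf P)$ are the images of the sets
$N_P\times[0,\epsilon)^n\times O$, with $O$ a ball centred at $z$. The
small ones are slices, because $\Gamma$ acts properly on the Borel--Serre
partial compactification and $(\Gamma\cap N_P)\backslash N_P$ is compact.
Thus $D^{rbs}$ is a $\Gamma$-cover of $X^{rbs}$, which is compact,
metrizable and of finite dimension. Its stabilizers are virtually
unipotent.

Scaling the factor $[0,\infty)^n$ gives a
$(\Gamma\cap\mathbf P)$-equivariant deformation retraction
\begin{equation}\label{eq:retract}
\St(\mathbf P)\to\widehat e(\mathbf P).
\end{equation}
Followed by the geodesic contraction of $O$, it shows that $D^{rbs}$ is
tame. The same holds for every closed $\Gamma$-stable union of strata.

Each $\mathbf P$ determines a boundary component $F(\mathbf P)$ and a
decomposition $\widehat e(\mathbf P)=D_{\mathbf P,\ell}\times F(\mathbf P)$
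into a linear and a hermitian factor. The second projections define a
morphism of covers $D^{rbs}\to D^{bb}$ over $p$.

Fix $\mathbf P_0$ and a point $x$ of a boundary component
$F\le F(\mathbf P_0)$. Let $R$ be the fibre over $x$ of the closure of
$\widehat e(\mathbf P_0)$. The group
$\mathbf P_1=\mathbf P_0\cap\mathbf Q_F$ is parabolic. Let $\mathbf M$ be
the quotient of its Levi quotient by the hermitian factor. Then
\begin{equation}\label{eq:R}
R=\bigsqcup_{\mathbf P}D_{\mathbf P,\ell}\times\{x\},
\end{equation}
where $\mathbf P$ runs over the inverse images in $\mathbf P_1$ of the
parabolic $\Q$-subgroups $\overline{\mathbf P}\subseteq\mathbf M$.

\begin{proposition}\label{prop:rbsfibre}
The $(\Gamma_x\cap\mathbf P_0)$-space $R$ is tame, and $R^H$ is
contractible for every virtually unipotent subgroup
$H\subset\Gamma_x\cap\mathbf P_0$.
\end{proposition}

\begin{proof}
For $\mathbf P$ as in \eqref{eq:R}, the set $R\cap\St(\mathbf P)$ is
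defined by the vanishing of certain coordinates of $[0,\infty)^n$ and by
the condition that the hermitian coordinate be $x$. So it is preserved by
the contractions above, and $R$ is tame.

Let $\mathbf W$ be the identity component of the Zariski closure of the
image of $H$ in $\mathbf M$. It is a unipotent $\Q$-group normalized by
$H$. By Cartan's fixed point theorem and proper discontinuity, $H$ fixes a
point of $D_{\mathbf P,\ell}\times\{x\}$ if and only if
$H\subset\mathbf P$ and $H$ has finite image in the Levi quotient of
$\overline{\mathbf P}$. Equivalently, the unipotent radical of
$\overline{\mathbf P}$ contains $\mathbf W$ and is normalized by $H$. Let
$\mathcal P$ be the ordered set of these $\mathbf P$. For
$\mathbf P\in\mathcal P$, the open subset $R^H\cap\St(\mathbf P)$ of $R^H$
retracts by \eqref{eq:retract} onto the nonempty convex set
$D_{\mathbf P,\ell}^H$. So the stratification $R^H\to\mathcal P$ has a
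contractible inverse image over each set
$\{\mathbf P'\supseteq\mathbf P\}$. By McCord's theorem \cite{Mc},
$R^H\simeq|\mathcal P|$.

Let $\mathcal V$ be the ordered set of unipotent $\Q$-subgroups of
$\mathbf M$ that contain $\mathbf W$ and are normalized by $H$. It has a
least element, so it is contractible. For $\mathbf V\in\mathcal V$, let
$\mathbf V^+\supseteq\mathbf V$ be the unipotent radical of the normalizer
of $\mathbf V$. By Borel and Tits \cite{BT}, $\mathbf V^+=\mathbf V$ if
and only if $\mathbf V$ is the unipotent radical of a parabolic
$\Q$-subgroup. So these $\mathbf V$ form an ordered set isomorphic to
$\mathcal P^{\rm op}$.

We now argue as in \cite{Bouc}. If $\mathbf V^+\neq\mathbf V$, the ordered
set $\mathcal V_{>\mathbf V}$ is contracted by
\[
\mathbf V'\ \supseteq\ N_{\mathbf V'}(\mathbf V)\ \subseteq\
N_{\mathbf V'}(\mathbf V)\mathbf V^+\ \supseteq\ \mathbf V^+ .
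\]
Here the normalizer $N_{\mathbf V'}(\mathbf V)$ strictly contains
$\mathbf V$ because $\mathbf V'$ is nilpotent. Remove from $\mathcal V$
the subgroups with $\mathbf V^+\neq\mathbf V$, one dimension at a time,
starting with the lowest. By Quillen's Theorem A \cite{Qu}, no step
changes the homotopy type. Hence $\mathcal P$ is contractible.
\end{proof}

Suppose finally that $\mathbf G$ is $\Q$-simple, of $\Q$-rank $r$. The
$\mathbf G(\Q)$-conjugacy classes of the groups $\mathbf Q_F$ are numbered
from $0$ to $r$, in order of decreasing $\dim F$. We call this number the
\emph{depth} of $F$, and let $X_i\subset\Xb$ be the union of the $X_F$
with $F$ of depth $i$. For $I=\{i_1<\dots<i_n\}\subset[\![1,r]\!]$, the
parabolic $\Q$-subgroups of cotype $I$ correspond bijectively to the
chains $F_1>\dots>F_n$ of depths $i_1,\dots,i_n$, by
$\mathbf P=\bigcap_a\mathbf Q_{F_a}$; then $F(\mathbf P)=F_n$. Let
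$X^{rbs}_I\subset X^{rbs}$ be the closure of the union of the strata of
cotype $I$. Its inverse image $D_I^{rbs}$ in $D^{rbs}$ is the topological
disjoint union of the closures of the $\widehat e(\mathbf P)$, for
$\mathbf P$ of cotype $I$. We have $X^{rbs}_\emptyset=X^{rbs}$.

\section{Application to the reductive Borel--Serre compactification}
\label{s:main}

\subsection{The Main Theorem: statement and complements}
Let $\mathbf G$, $D$ and $\Gamma$ be as in \S\ref{ss:bb}. We do not assume
that $\Gamma$ is neat. If $\mathbf G$ is $\Q$-simple, we put, for
$I=\{i_1<\dots<i_n\}\subset[\![1,r]\!]$,
\[
\E_I=N_{X_{i_n}}\cdots N_{X_{i_1}}\E_{\Xb}.
\]
These are finite Artin types. The counits make them into a cubical
diagram, with a morphism $\E_I\to\E_J$ for $J\subset I$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] There is a canonical equivalence of homotopy types over
$\Xb(\C)$
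\[
\varphi:\E_{\Xb}^{an}\xrightarrow{\ \sim\ }X^{rbs}.
\]
\item[(b)] Let $g\in\mathbf G(\Q)$ act holomorphically on $D$, and let
$\Gamma'$ be an arithmetic subgroup with $g\Gamma'g^{-1}\subset\Gamma$.
Let $g^{bb}:\overline{X'}\to\Xb$ and $g^{rbs}:X'^{\,rbs}\to X^{rbs}$ be
the induced maps. The space of morphisms
$g^{bb}_\sharp\E_{\overline{X'}}\to\E_{\Xb}$ is contractible, and
$\varphi$ identifies the realization of such a morphism with $g^{rbs}$.
\item[(c)] If $\mathbf G$ is $\Q$-simple, $\varphi$ extends to an
equivalence of cubical diagrams $\E_I^{an}\simeq X_I^{rbs}$ of homotopy
types over $\Xb(\C)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\Xb_k$ be a model of $\Xb$ over a subfield $k\subset\C$.
\begin{enumerate}
\item[(a)] For every commutative ring $\Lambda$, there is a canonical
equivalence of $E_\infty$-algebras
\[
\An^*(\EE_{\Xb_k,\Lambda})\simeq\mathrm Rp_*\Lambda,
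\]
compatible with the maps $g^{bb}$ and $g^{rbs}$. The direct image of
$\EE_{\Xb_k,\Lambda}$ in $\DM(k,\Lambda)$ is a compact motive with Betti
realization $C^*(X^{rbs},\Lambda)$.
\item[(b)] The compact $E_\infty$-algebra $\Mc(\E_{\Xb_k})$ of
$\SH(\Xb_k)$ realizes to the direct image under $p$ of the sphere
spectrum.
\item[(c)] There is a canonical motivic space over $k$, in the sense of
Morel and Voevodsky \cite{MV}, whose complex realization is $X^{rbs}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:Pi}(d), $\E_{\Xb}$ is obtained from $\E_{\Xb_k}$ by
extension of the ground field. So (a) and (b) follow from Theorem
\ref{thm:main}, Proposition \ref{prop:motive} and \eqref{eq:betti}. There
is no ambiguity about the morphism
$(g^{bb})^*\EE_{\Xb,\Lambda}\to\EE_{\overline{X'},\Lambda}$. By
adjunction, such a morphism is determined by its restriction to a dense
open subset, so only one of them respects the units.

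For (c), consider the diagram of smooth $Y\in\Prj/\Xb_k$ equipped with a
morphism to $\E_{\Xb_k}$. Its colimit in presheaves agrees with
$\E_{\Xb_k}$ on smooth objects. By \eqref{eq:models} and Proposition
\ref{prop:conservative}, its colimit in types is $\E_{\Xb_k}$. Hence the
colimit of the spaces $Y(\C)$ is $X^{rbs}$. The colimit of the same
diagram in motivic spaces over $k$ has the required property.
\end{proof}

\begin{remark}
For $\Lambda=\Q$, part (a) gives the statement of the main theorem of
\cite{AZ}. With torsion coefficients one cannot use \'etale motives
instead. By rigidity, every \'etale motive with coefficients in $\Z/n$ is
Artin. One would obtain $\mathrm Rj_*\Z/n$, which differs from
$\mathrm Rp_*\Z/n$ already for modular curves.
\end{remark}

\begin{remark}
By Lemma \ref{lem:NZ}, the whole diagram $(\E_I)_I$ is defined over any
field of definition of $\Xb$ and the $X_i$. By \eqref{eq:funct}, a
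morphism from a smooth connected projective variety $Y$ to $\Xb$ whose
image meets the smooth locus has a canonical lift $Y(\C)\to X^{rbs}$ up to
homotopy. For toroidal compactifications, a map of this kind is due to
Goresky and Tai \cite{GT}. We do not compare the two maps, nor do we
compare $\varphi$ with the isomorphism constructed in \cite{AZ}.
\end{remark}

\subsection{Proof of the Main Theorem}
All types are now over $\Xb$. We construct a type $\RR$ that maps
tautologically to a classifying space for virtually unipotent stabilizers,
and we prove that it is $\E_{\Xb}$. The induction, and part (c), require a
family of such types $\RR_S$.

\subsubsection{Markings}
A \emph{labelled set} is a $\Gamma$-set $S$ with an equivariant map
$s\mapsto F(s)$ to the set of boundary components. A morphism of labelled
sets is an equivariant map $\phi$ with $F(s)\le F(\phi(s))$. We put
\[
T_S=\bigsqcup_{s\in S}\overline{F(s)}\ \subset\ S\times D^{bb}.
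\]
If $S$ is a point labelled by $D$, then $T_S=D^{bb}$.

\begin{definition}\label{def:marking}
An \emph{$S$-marking} of an $\Xb$-scheme $Y$ is a $\Gamma$-cover $T$ of
$Y(\C)$, with a continuous equivariant map $T\to T_S$ over $\Xb(\C)$, for
which $Y$ has a finite partition into locally closed subschemes $Z$ such
that:
\begin{enumerate}
\item[(i)] $T|_Z$ is unramified;
\item[(ii)] each connected component of $T|_Z$ maps into a single boundary
component $F\subset D^{bb}$, and its stabilizer is $F$-admissible.
\end{enumerate}
The marking is \emph{simple} if $Y$ is smooth and connected and one can
take $Z=Y$.
\end{definition}

Markings can be pulled back. Their point stabilizers are virtually
unipotent, by Lemma \ref{lem:adm}(a). A simple marking has the form
$\Gamma\times_HC$, where $C$ is a connected component and $H$ is its
stabilizer.

\begin{example}\label{ex:tor}
Let $\Delta$ be $F$-full, and label $\Gamma/\Delta$ by
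$\gamma\Delta\mapsto\gamma F$. Then $\Gamma\times_\Delta F_\Sigma$ is a
$\Gamma/\Delta$-marking of $Y_\Delta$. For (i), refine the strata of
$Y_\Delta$ so that $V(\C)\to Y_\Delta(\C)$ is a finite covering over each
piece. Condition (ii) follows from \textbf{T1)} and \textbf{T2)}.
\end{example}

\begin{lemma}\label{lem:algebraic}
Let $\Gamma\times_HC$ be a simple marking of $Y$, with $C$ mapping into
$F$, and let $\Delta\supset H$ be $F$-full. Then the induced map
$Y(\C)=H\backslash C\to\Delta\backslash F$ is algebraic on a dense open
subset of $Y$.
\end{lemma}

\begin{proof}
It is a continuous section of
$(Y\times_{\Xb}(\Delta\backslash F))_{red}\to Y$. This morphism is finite
\'etale over a dense open subset. There the section is a homeomorphism
onto a connected component, which therefore has degree one.
\end{proof}

Let $\MM_S(Y)$ be the category of $S$-markings of $Y$, with morphisms of
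covers over $Y$ and $T_S$. As $Y$ varies in $\Prj/\Xb$, these are the
fibres of an essentially small fibred category $\MM_S\to\Prj/\Xb$. We
define, functorially in $S$,
\[
\RR_S=\colim_{(Y,T)\in\MM_S}Y\ \in\ \Ty(\Xb).
\]
For an $\Xb$-field $K$, let $\MM_S(K)$ be the filtered colimit of the
$\MM_S(Y^\circ)$, over the dense open subschemes $Y^\circ$ of models of
$K$. Each of its objects is represented by a simple marking.

\subsubsection{The points of $\RR_S$}

\begin{proposition}\label{prop:points}
There is an equivalence $\RR_S[K]\simeq|\MM_S(K)|$, natural in $K$ and
$S$. The type $\RR_S$ is Artin.
\end{proposition}

\begin{proof}
\underline{Step 1: the points.} Since $\MM_S$ is a fibred category, the
colimit defining $\RR_S$, taken in presheaves, is $Y\mapsto|\MM_S(Y)|$. By
\eqref{eq:models}, we must show that the restriction functor
\[
\rho:\colim_{Y\text{ a model of }K}\MM_S(Y)\longrightarrow\MM_S(K)
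\]
induces an equivalence of classifying spaces. We use Theorem A. For
$m\in\MM_S(K)$, the comma category $m\backslash\rho$ is the filtered
colimit of the comma categories $m\backslash\MM_S(Y)$. It suffices to show
that these have an initial object for a cofinal set of models $Y$.

Represent $m$ by a simple marking $T^\circ=\Gamma\times_HC$ of $Y^\circ$,
with $C$ mapping into $F$. Put $\Delta=H\Gamma_F^1$. By Lemma
\ref{lem:algebraic}, we may assume that $Y^\circ\to\Delta\backslash F$ is
a morphism. Consider the smooth models $Y$ that map to $Y_\Delta$ and
dominate a fixed model containing $Y^\circ$, and in which the inverse
image of $Y^\circ$ is the complement of a simple normal crossing divisor.
They are cofinal.

Let $T$ be the Fox completion over such a $Y$ of the pullback of
$T^\circ$. The map to $D^{bb}$ extends to $T$ by Lemma \ref{lem:extend},
and the locally constant map to $S$ extends too. Together they land in the
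closed subset $T_S$. Condition (i) of Definition \ref{def:marking} holds
for the strata of the divisor. By Lemma \ref{lem:extend} again,
$T^\circ\to\Gamma\times_\Delta F$ extends to a morphism
$T\to\Gamma\times_\Delta F_\Sigma$ over $Y\to Y_\Delta$ and over $D^{bb}$.
Refine the strata of $Y$ by the inverse image of the partition in Example
\ref{ex:tor}. Then (ii) is inherited from $\Gamma\times_\Delta F_\Sigma$,
because subgroups of admissible groups are admissible. So $T$ is an
$S$-marking of $Y$. Lemma \ref{lem:extend} shows that it is initial in
$m\backslash\MM_S(Y)$.

\smallskip\noindent
\underline{Step 2: the Artin condition.} We show that
$\MM_S(K^a)\to\MM_S(K)$ has a left adjoint. Let $T$ be a simple marking of
a scheme $Y^\circ$ with function field $K$. After shrinking $Y^\circ$,
there is a morphism $f:Y^\circ\to Z$, where $Z$ is smooth, is quasi-finite
over $\Xb$, and has function field $K^a$. The generic fibre of $f$ is
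geometrically connected. After shrinking $Z$, the map $f$ is a locally
trivial topological fibration with connected fibres \cite[Cor.~5.1]{Ve}.

Let $f_!T$ be the covering space of $Z(\C)$ whose fibre at $z$ is
$\pi_0(T|_{f^{-1}(z)})$. Since $f^{-1}(z)$ is connected, it is a
$\Gamma$-cover. The fibres of $T_S\to\Xb(\C)$ are discrete, so $T\to T_S$
factors through the open surjection $T\to f_!T$. This surjection is
bijective on connected components, so $f_!T$ is a simple $S$-marking.

Let $T'$ be a simple marking of $Z$. By Lemma \ref{lem:extend}, a morphism
$T\to f^*T'$ defined over a dense open subset extends to $Y^\circ$. It
then factors uniquely through a morphism $f_!T\to T'$. This remains true
when $Z$ is shrunk, so $f_!T$ is the value of the left adjoint at $T$.
\end{proof}

The next lemma reduces statements about colimits of the $\RR_S$ to
combinatorics. Let $(S_\alpha)$ be a diagram of labelled sets over $S$.
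Given $s\in S$, a boundary component $F'\le F(s)$ and an $F'$-admissible
$H\subset\Gamma_s$, put
\[
L_\alpha(s,F',H)=\{s'\in S_\alpha^H:\ s'\mapsto s\text{ and }F'\le F(s')\}.
\]

\begin{lemma}\label{lem:descent}
Let $K$ be an $\Xb$-field. Assume that $\colim_\alpha L_\alpha(s,F',H)$ is
contractible whenever $K$ lies over $X_{F'}$. Then
$\colim_\alpha\RR_{S_\alpha}[K]\to\RR_S[K]$ is an equivalence.
\end{lemma}

\begin{proof}
The category $\MM_{S_\alpha}(K)$ is the category of elements of the
presheaf of sets $P_\alpha$ on $\MM_S(K)$ that sends a marking to the set
of lifts of $T\to T_S$ to $T_{S_\alpha}$. So its classifying space is the
colimit of $P_\alpha$ over $\MM_S(K)^{\rm op}$. If $m=\Gamma\times_HC$,
with $C$ mapping into $\{s\}\times F'$, then $K$ lies over $X_{F'}$ and
$P_\alpha(m)=L_\alpha(s,F',H)$. Thus $\colim_\alpha P_\alpha$ is the final
presheaf. We conclude by exchanging the two colimits.
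\end{proof}

For example, $\RR_S$ is the sum of the types attached to the orbits of
$S$.

\subsubsection{The type $\RR_{\Gamma/\Delta}$ is a homotopy normalization}
Let $\Delta$ be $F$-full. The marking $\Gamma\times_\Delta F$ of
$\Delta\backslash F$ defines a point of $\RR_{\Gamma/\Delta}[K_\Delta]$.
As $\RR_{\Gamma/\Delta}$ is Artin, this is the same as a morphism
\[
\psi_\Delta:\E(K_\Delta)\longrightarrow\RR_{\Gamma/\Delta}.
\]

\begin{theorem}\label{thm:moduli}
The morphism $\psi_\Delta$ is an equivalence. In particular, taking $F=D$
and $\Delta=\Gamma$, we have $\E_{\Xb}\simeq\RR_{\Gamma/\Gamma}$.
\end{theorem}

\begin{proof}
We use induction on $\dim F$. Put $S=\Gamma/\Delta$, and choose
$Y=Y_\Delta$ as in \S\ref{ss:tor}, with boundary $\partial Y$. By Theorem
\ref{thm:Pi}(a), $\psi_\Delta$ is the morphism $\Pi Y\to\RR_S$ defined by
the marking of Example \ref{ex:tor}. By Proposition
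\ref{prop:conservative}, it suffices to evaluate it on an $\Xb$-field $K$.
Theorem \ref{thm:Pi}(b) gives
\begin{equation}\label{eq:twoterms}
(\Pi Y)[K]=(\Delta\backslash F)(K)\sqcup(\Pi\,\partial Y)[K].
\end{equation}

\smallskip\noindent
\underline{Case 1: $K$ lies over $X_F$.} The second term of
\eqref{eq:twoterms} is empty, because $\partial Y$ maps to strata of
smaller dimension. The part of $T_S$ over $X_F$ is
$\Gamma\times_\Delta F$. By Lemma \ref{lem:algebraic}, each object of
$\MM_S(K)$ determines a point $\xi\in(\Delta\backslash F)(K)$, and has a
unique morphism to $\xi^*(\Gamma\times_\Delta F)$. So $\MM_S(K)$ is a
disjoint union, indexed by the $\xi$, of categories with a final object.
Hence $\psi_\Delta[K]$ is an equivalence.

\smallskip\noindent
\underline{Case 2: $K$ does not lie over $X_F$.} Now the first term of
\eqref{eq:twoterms} is empty. Let $\mathcal J$ be the finite set of
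$\Delta$-orbits $[\sigma]$ of nonzero cones. We make it a category with
one arrow $[\tau]\to[\sigma]$ when $\tau$ has a face in $[\sigma]$. A
field-valued point of the stratum of $\tau$ lies in $Y_\sigma$ exactly
when there is such an arrow, and these $[\sigma]$ form a category with
initial object $[\tau]$. By Proposition \ref{prop:conservative},
$\partial Y=\colim_{\mathcal J}Y_\sigma$, and so
\[
\Pi\,\partial Y\simeq\colim_{[\sigma]\in\mathcal J}\Pi Y_\sigma .
\]

Let $S_\sigma=\Gamma\times_\Delta[\sigma]\simeq\Gamma/\Delta_\sigma$,
labelled by $(\gamma,\sigma')\mapsto\gamma F(\sigma')$. Sending a cone to
its unique face in a given orbit makes $(S_\sigma)$ a diagram of labelled
sets over $S$, indexed by $\mathcal J$. The restriction to $Y_\sigma$ of
the marking of $Y$ lifts to an $S_\sigma$-marking: a point of $F_\tau$ is
sent to the face of $\tau$ in $[\sigma]$, which is a locally constant map
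by \textbf{T1)}. These lifts are compatible with the arrows of
$\mathcal J$. They give a morphism of diagrams
$\Pi Y_\sigma\to\RR_{S_\sigma}$ over $\Pi Y\to\RR_S$.

By \textbf{T3)} and Theorem \ref{thm:Pi}(a), we have
$\Pi Y_\sigma\simeq\E(\C(Y_\sigma))\simeq\E(K_{\Delta_\sigma})$. The map
$F_\sigma\to F(\sigma)$ is a morphism from the generic marking of
$Y_\sigma$ to the pullback of $\Gamma\times_{\Delta_\sigma}F(\sigma)$. So
the two markings define homotopic points of
$\RR_{S_\sigma}[\C(Y_\sigma)]$, and $\Pi Y_\sigma\to\RR_{S_\sigma}$ is
identified with $\psi_{\Delta_\sigma}$. This is an equivalence by
\textbf{T2)} and the induction hypothesis.

It remains to see that
$\colim_{\mathcal J}\RR_{S_\sigma}[K]\to\RR_S[K]$ is an equivalence. We
apply Lemma \ref{lem:descent}. After a translation, $s$ is the trivial
coset, $F'<F$, and $H\subset\Delta$. Then $L_\sigma(s,F',H)$ is the set of
$H$-stable cones of $[\sigma]$ contained in $C^+_{F,F'}$. Its colimit over
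$\mathcal J$ is the classifying space of the ordered set of Lemma
\ref{lem:cone}, which is contractible.
\end{proof}

\subsubsection{The types $\E_I$}
Assume here that $\mathbf G$ is $\Q$-simple. Let $S_I$ be the set of
parabolic $\Q$-subgroups of cotype $I$, labelled by
$\mathbf P\mapsto F(\mathbf P)$. These form a cubical diagram of labelled
sets. Put $\RR_I=\RR_{S_I}$.

\begin{proposition}\label{prop:cube}
There is a canonical equivalence of cubical diagrams $\E_I\simeq\RR_I$.
\end{proposition}

\begin{proof}
We first show that $\RR_I$ is generated over $X_{\max I}$ if
$I\neq\emptyset$. Let $S'\to S_I$ be the sum of the maps
$\Gamma/\Delta\to S_I$, $\gamma\Delta\mapsto\gamma s$, over the pairs
$(s,\Delta)$ with $\Gamma^1_{F(s)}\subset\Delta\subset\Gamma_s$ and
$\Delta$ an $F(s)$-admissible group. Let $S'_\bullet$ be its \v Cech
nerve, labelled through $S_I$. The stabilizer of an element of $S'_n$ over
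$s$ is $F(s)$-admissible and contains $\Gamma^1_{F(s)}$, so it is
$F(s)$-full. By Theorem \ref{thm:moduli}, each $\RR_{S'_n}$ is generated
over $X_{\max I}$.

Let $(s,F',H)$ be as in Lemma \ref{lem:descent}. By Lemma
\ref{lem:adm}(b), $H$ is $F(s)$-admissible. Taking
$\Delta=H\Gamma^1_{F(s)}$, we see that $L_0(s,F',H)$ is nonempty. So
$L_\bullet(s,F',H)$ is the \v Cech nerve of a nonempty set, and is
contractible. Hence $\RR_I=\colim\RR_{S'_\bullet}$, which proves the
claim.

Next let $J\subset[\![1,i-1]\!]$. Then $\RR_{J\cup\{i\}}\to\RR_J$ is an
equivalence on fields over $X_i$. Indeed, when $F'$ has depth $i$, the set
in Lemma \ref{lem:descent} has exactly one element, the chain $s$ extended
by $F'$. By Lemma \ref{lem:NZ}, this morphism is identified with the
counit $N_{X_i}\RR_J\to\RR_J$, functorially in $J$. We start from
$\RR_\emptyset\simeq\E_{\Xb}$ and apply this for $i=1,\dots,r$.
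\end{proof}

\subsubsection{End of the proof}
We prove (a) and (c) together. If $\mathbf G$ is not $\Q$-simple, we take
only $I=\emptyset$, with $S_\emptyset$ a point labelled by $D$ and
$D^{rbs}_\emptyset=D^{rbs}$. By Theorem \ref{thm:moduli} and Proposition
\ref{prop:cube}, $\RR_I$ is a finite Artin type, and it suffices to
identify $\RR_I^{an}$ with $X^{rbs}_I$.

Write $T_I=T_{S_I}$. It is a $\Gamma$-cover of $\Gamma\backslash T_I$,
which is a finite union of Baily--Borel compactifications and is finite
over $\Xb$. For $\Theta\in\mathcal S$, let $\mathcal K_I^\Theta$ be the
direct image of $\K^\Theta_{T_I}$ on $\Xb(\C)$. Its stalk at a point $x$
is $\Map(|\Orb^u/T_{I,x}|,\Theta)$, where $T_{I,x}$ is the fibre of $T_I$
over $x$. We apply \eqref{eq:c} to all the markings $T\to T_I$, and to the
morphism $D^{rbs}_I\to T_I$. This gives morphisms of sheaves on $\Xb(\C)$
\begin{equation}\label{eq:zigzag}
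\Theta^{\RR_I^{an}}=\lim_{(Y,T)\in\MM_{S_I}}\Theta^{Y(\C)}
\ \longleftarrow\ \mathcal K_I^\Theta\ \longrightarrow\
\Theta^{X_I^{rbs}},
\end{equation}
natural in $\Theta$ and $I$.

The fibres of $D_I^{rbs}\to T_I$ are the spaces $R$ of Proposition
\ref{prop:rbsfibre}. So the right-hand arrow is an equivalence, by Lemma
\ref{lem:c}.

For the left-hand arrow, fix $x\in\Xb(\C)$. By Proposition
\ref{prop:points} and Lemma \ref{lem:adm}(a),
\[
\RR_I[x]=|\MM_{S_I}(x)|=|\Orb^u/T_{I,x}|.
\]
Since $\RR_I$ is Artin and $\C$ is algebraically closed, Proposition
\ref{prop:conservative} shows that $x^*\RR_I$ is the colimit of the
constant diagram $\Spec\C$ over this space. Since $\RR_I$ is finite, Lemma
\ref{lem:stalk} shows that restriction to the subcategory
$\MM_{S_I}(x)\subset\MM_{S_I}$ induces an equivalence
\[
(\Theta^{\RR_I^{an}})_x\xrightarrow{\ \sim\ }
\lim_{\Orb^u/T_{I,x}}\Theta=\Map(|\Orb^u/T_{I,x}|,\Theta).
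\]
Its composite with the stalk of the left-hand arrow is the identity, by
the definition of $\K^\Theta$ as a right Kan extension. So that arrow is
an equivalence as well. Yoneda's lemma now turns \eqref{eq:zigzag} into an
equivalence $\RR_I^{an}\simeq X^{rbs}_I$, natural in $I$. No choice enters
this equivalence or $\psi_\Gamma$. This proves (a) and (c).

For (b), the space of morphisms is contractible by \eqref{eq:funct}. All
our constructions are invariant under conjugation, so we may assume that
$g=1$ and $\Gamma'\subset\Gamma$. We omit the index $I=\emptyset$, and
mark with a prime the objects attached to $\Gamma'$. Induction
$T'\mapsto\Gamma\times_{\Gamma'}T'$ takes $\Gamma'$-covers to
$\Gamma$-covers with the same stabilizers. It does not change the sheaves
$\K^\Theta_{T'}$ or the morphisms \eqref{eq:c}, and it takes markings over
$\overline{X'}$ to markings over $\Xb$. It therefore defines a morphism
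$g^{bb}_\sharp\RR'\to\RR$, which is the one in the statement by
uniqueness. The action maps
\[
\Gamma\times_{\Gamma'}D^{bb}\to D^{bb}\quad\text{and}\quad
\Gamma\times_{\Gamma'}D^{rbs}\to D^{rbs}
\]
are compatible morphisms of covers over $g^{bb}$ and $g^{rbs}$. By the
naturality of \eqref{eq:c}, we obtain a commutative diagram
\[
\begin{array}{ccccc}
\Theta^{\RR^{an}}&\xleftarrow{\ \sim\ }&\mathcal K^\Theta
&\xrightarrow{\ \sim\ }&\Theta^{X^{rbs}}\\
\downarrow&&\downarrow&&\downarrow\\
g^{bb}_*\Theta^{\RR'^{\,an}}&\xleftarrow{\ \sim\ }
&g^{bb}_*\mathcal K'^{\,\Theta}
&\xrightarrow{\ \sim\ }&g^{bb}_*\Theta^{X'^{\,rbs}},
\end{array}
\]
natural in $\Theta$, whose right-hand column is induced by $g^{rbs}$. This
proves (b), and Theorem \ref{thm:main} follows. \qed

\end{document}
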